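\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tp}{top}

\title{On the cluster functional equations for polylogarithms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The arguments of the five-term equation for the dilogarithm and of the forty-term equation for the trilogarithm are cluster $\mathcal X$-coordinates. It has been an open question whether cluster algebras supply such equations for polylogarithms of all weights.

We prove that they do not: for every quiver, of finite type or not, there is no such equation in any weight $n\geq 5$. Only weight four remains undecided.
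\end{abstract}

\section{Introduction.}

\begin{definition}
Let $Li_n(z)=\sum_{k\geq1}z^k/k^n$. For $n\geq2$ the single-valued polylogarithm of weight $n$ is
$$
\mathcal L_n(z)=\Re_n\left(\sum_{k=0}^{n-1}\frac{2^kB_k}{k!}\log^k|z|\cdot Li_{n-k}(z)\right).
$$
Here $B_k$ are the Bernoulli numbers, and $\Re_n$ is the real part for odd $n$ and the imaginary part for even $n$.
\end{definition}

In every weight one has $\mathcal L_n(1/z)=(-1)^{n-1}\mathcal L_n(z)$, see \cite{Za}. Less obvious equations were found by Kummer up to weight five and by Gangl \cite{Ga} in weights six and seven. Wechsung \cite{We} showed that equations of Kummer's type stop at weight five. We study the equations whose arguments come from the following construction.

\begin{definition}
Let $\Gamma$ be a quiver on the vertices $1,\dots,m$ without loops and $2$-cycles, and let $b_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$. Attach independent variables $X_1,\dots,X_m$ to the vertices. The mutation at $k$ replaces $\Gamma$ by the mutated quiver, and the variables by
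$$
X_k'=X_k^{-1},\qquad X_j'=X_jX_k^{\max(b_{kj},0)}(1+X_k)^{-b_{kj}}\quad(j\neq k).
$$
The rational functions obtained by sequences of mutations are the cluster $\mathcal X$-coordinates of $\Gamma$.
\end{definition}

\begin{definition}
A cluster functional equation of weight $n$ is an identity
$$
\sum_X c_X\,\mathcal L_n(-X)=const,\qquad c_X\in\mathbb Q\setminus\{0\},
$$
where $X$ runs over a nonempty finite set of cluster $\mathcal X$-coordinates of one quiver, no two of which are mutually inverse.
\end{definition}

In weight two such equations are abundant. The quiver $A_2$ gives Abel's five-term equation, and every period of a cluster algebra gives a dilogarithm identity, see \cite{FG,Na}. In weight three Golden, Goncharov, Spradlin, Vergu and Volovich \cite{GGSVV} found a forty-term equation for the quiver $D_4$. Vergu \cite[\S1.9]{Ve} asked whether there are further polylogarithm identities of cluster type, and reported an unsuccessful computer search in weight four for algebras of finite type.

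Two wider notions are known to give more. Pirio \cite{Pi} studies cluster webs together with their restrictions to subvarieties, and relates Kummer's equation of weight four to them. Matveiakin and Rudenko \cite{MR} obtain equations of cluster origin in all weights, but these involve multiple polylogarithms. For the classical polylogarithm of unrestricted $\mathcal X$-coordinates we have the following answer.

\begin{theorem}\label{first}
For $n\geq5$ no quiver has a cluster functional equation of weight $n$.
\end{theorem}

There is no restriction here on the number of variables, the number of terms or the degrees of the arguments. As far as we know, no bound on the weight valid for all quivers was available before. Our argument does not decide weight four.

To state the algebraic form of the result, consider the cluster algebra of $\Gamma$ with principal coefficients. An {\it exchange pair} is a pair $e=\{P,Q\}$ of cluster variables such that some mutation replaces $P$ by $Q$. It comes with a relation
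$$
PQ=M_e^++M_e^-,
$$
where $M_e^+$ and $M_e^-$ are the coprime monomials given by the arrows leaving and entering $P$. The non-frozen variables dividing $M_e^+M_e^-$ will be called the {\it neighbours} of $e$. By \cite[Proposition 3.9]{FZ} the cluster $\mathcal X$-coordinates may be identified with the ratios $X_e=M_e^+/M_e^-$ and their inverses.

Let $V$ be the $\mathbb Q$-vector space with basis $[A]$, where $A$ runs over all cluster variables and frozen variables, and let $\psi_A$ be the coordinate functionals. We extend the symbol $[\,\cdot\,]$ additively to monomials and put
$$
x_e=[M_e^+]-[M_e^-],\qquad z_e=[P]+[Q]-[M_e^-].
$$
These vectors record the factorizations of $X_e$ and $1+X_e$.

\begin{theorem}\label{second}
For $n\geq5$ the tensors
$$
x_e^{\otimes(n-2)}\otimes(x_e\wedge z_e)\in V^{\otimes(n-2)}\otimes\textstyle\bigwedge^2V,
$$
indexed by the exchange pairs $e$, are linearly independent.
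\end{theorem}

Interchanging $P$ and $Q$ changes such a tensor at most by a sign. The theorem also covers Nielsen polylogarithms and all other iterated integrals with the same singularities.

\begin{corollary}\label{third}
Let $X$ run over a finite set of cluster $\mathcal X$-coordinates of a quiver, no two of which are mutually inverse. Let each $h_X(u)$ be a complex linear combination of iterated integrals of $du/u$ and $du/(1+u)$, and suppose that $\sum h_X(X)$ is constant on an open set. Then each $h_X$ is a sum of a polynomial in $\log u$ and $\log(1+u)$ and a combination of iterated integrals of length at most four.
\end{corollary}

\section{Examples and motivation.}

We first deduce theorem \ref{first} and corollary \ref{third} from theorem \ref{second}. After that we give an example which shows where the bound on the weight comes from.

A cluster variable is a Laurent monomial times its $F$-polynomial, evaluated at the initial $\mathcal X$-coordinates \cite{FZ}. By \cite{CKQ}, the $F$-polynomials of non-initial cluster variables are irreducible and pairwise distinct, and they have constant term $1$. So the cluster variables and the frozen variables are multiplicatively independent modulo constants. In particular, the restrictions of finitely many of them to a generic line have linearly independent divisors.

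\begin{proof}[Proof of theorem \ref{first}]
We use Zagier's criterion in the form stated by Rudenko \cite[Theorem 1.4]{Ru}. If $f_i\in\mathbb C(t)$, $c_i\in\mathbb Q$ and $\sum c_i\mathcal L_n(f_i)$ is constant, then the divisors of these functions satisfy
$$
\sum c_i\,(f_i)^{\otimes(n-2)}\otimes\big((f_i)\wedge(1-f_i)\big)=0.
$$
By the inversion relation, a cluster functional equation can be written as $\sum c_e\mathcal L_n(-X_e)=const$ with distinct exchange pairs $e$. Restrict it to a generic line. The criterion gives $\sum c_e\,x_e^{\otimes(n-2)}\otimes(x_e\wedge z_e)=0$, contrary to theorem \ref{second}.
\end{proof}

\begin{proof}[Proof of corollary \ref{third}]
We index the functions by exchange pairs. Subtract polynomials in logarithms from the $h_e$ so that the greatest length $n$ of the remaining integrals is as small as possible, and suppose that $n\geq5$. Let $W_e$ be the complex span of $x_e$ and $z_e$. The words of length $n$ in $h_e(X_e)$ form a tensor $\Theta_e\in W_e^{\otimes n}$. On a generic line the iterated integrals of distinct words are linearly independent \cite{Ch}, and polynomials in logarithms correspond to symmetric tensors. So $\sum\Theta_e$ is symmetric.

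Antisymmetrize two adjacent factors and move them to the end. We get
$$
\sum\Theta_e'\otimes(x_e\wedge z_e)=0,\qquad \Theta_e'\in W_e^{\otimes(n-2)}.
$$
Fix $e=\{P,Q\}$. Apply $\psi_Q$ to one of the first $n-2$ factors and contract the last factor with $\psi_P$. No cluster contains both $P$ and $Q$, so no other exchange relation contains both of them, and only the term $e$ survives. Thus $\psi_Q$ kills $\Theta_e'$ in every factor, and $\Theta_e'$ is a multiple of $x_e^{\otimes(n-2)}$. By theorem \ref{second} it vanishes. Hence every $\Theta_e$ is symmetric and can be removed by subtracting a polynomial in logarithms. This contradicts the choice of $n$.
\end{proof}

Now consider the quiver with arrows from a centre $P$ to leaves $A_1,\dots,A_d$, and ignore the frozen variables. Mutation at a leaf gives $A_iA_i'=1+P$. After mutating the leaves in a set $J$, we obtain the exchange relation
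$$
PQ_J=\prod_{i\notin J}A_i+\prod_{i\in J}A_i'.
$$
The corresponding vectors $x_J$ are the vertices of a cube, so $\sum(-1)^{|J|}x_J^{\otimes(d-1)}=0$. This is exactly the cancellation needed to remove $P$ from an equation of weight $d$.

The cancellation has a price. Since $\deg A_i+\deg A_i'=\deg P$, one of the monomials $\prod A_i$ and $\prod A_i'$ has degree at least $\frac d2\deg P$. For large $d$ some $Q_J$ therefore has greater degree than $P$, and the cube cannot be used to remove the variable of greatest degree. We will show that every other way of cancelling $P$ has a similar cost.

\section{Exchange pairs with a common variable.}

From now on a {\it variable} means a non-frozen cluster variable. We use the cluster category of $\Gamma$ with a non-degenerate potential. It is a $\mathbb C$-linear triangulated category whose morphism spaces may be infinite dimensional. Write $\Ext^1(A,B)=\Hom(A,B[1])$. The following facts are proved in \cite{Pl} and \cite{CKLP}.

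\begin{enumerate}
\item[(C1)] The variables correspond to pairwise non-isomorphic objects with local endomorphism rings. We denote a variable and its object by the same letter. A monomial stands for the direct sum of its non-frozen factors.
\item[(C2)] For variables $A,B$ the spaces $\Ext^1(A,B)$ and $\Ext^1(B,A)$ are finite dimensional and dual to each other, functorially in $A$ and $B$. A variable $B$ lies in a given cluster if and only if $\Ext^1(A,B)=0$ for all $A$ in this cluster.
\item[(C3)] For an exchange pair $e=\{P,Q\}$ the space $\Ext^1(P,Q)$ is one dimensional, and there are non-split triangles
$$
P\longrightarrow M_e^+\longrightarrow Q\stackrel{\varepsilon}{\longrightarrow}P[1],\qquad
Q\longrightarrow M_e^-\longrightarrow P\stackrel{\eta}{\longrightarrow}Q[1].
$$
\end{enumerate}
In particular, the exchange relation depends only on the pair $e$. We also need the compatible Poisson structure, which exists because we use principal coefficients \cite{GSV,BZ}.
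\begin{enumerate}
\item[(C4)] There is a Poisson bracket for which $\{A,B\}/AB\in\mathbb Q$ whenever $A$ and $B$ belong to one seed, frozen variables included, and $\{X_e,P\}=X_eP$ for every exchange relation written as above.
\end{enumerate}

The first lemma provides a convenient notion of degree.

\begin{lemma}\label{l31}
For every finite set of variables there is a finite direct sum $R$ of variables such that $a(Z)=\dim\Ext^1(R,Z)$ takes distinct values on this set. For every exchange pair $e=\{P,Q\}$ we have $a(M_e^\pm)\leq a(P)+a(Q)$.
\end{lemma}
\begin{proof}
Let $A\neq B$, and take a cluster containing $A$. If it does not contain $B$, then it has a member $Z$ with $\Ext^1(Z,A)=0\neq\Ext^1(Z,B)$. If it contains $B$, then the variable $Z$ which replaces $A$ has $\Ext^1(Z,A)\neq0=\Ext^1(Z,B)$. Let $R$ be the sum of these objects $Z$ for all pairs $A,B$, with multiplicities chosen outside finitely many hyperplanes. The inequalities follow from (C3).
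\end{proof}

We call $a$ the {\it degree}. Fix a variable $P$ with $a(P)>0$ and rescale the degree so that $a(P)=1$. Let $S$ be a nonempty finite set of exchange pairs containing $P$. For each of them $M_e^+$ is the monomial of the arrows leaving $P$. Let $\mathcal Z$ be the set of all their neighbours. For $Z\in\mathcal Z$ we have $Z\neq P$ and $\Ext^1(P,Z)=\Ext^1(Z,P)=0$.

Consider the functor $F(Z)=\Hom(P,Z)$ on the full subcategory with objects $\mathcal Z$. We define three kinds of subfunctors. For $A\in\mathcal Z$ let $\langle A\rangle$ be the subfunctor generated by $F(A)$. For $e\in S$ put
$$
F_e=\sum_{A\mid M_e^+}\langle A\rangle.
$$

The third kind is defined by a Toda bracket. Let $B\in\mathcal Z$. Take any morphism $g\colon B\to P$, a triangle
\begin{equation}\label{cone}
B\stackrel{g}{\longrightarrow}P\stackrel{\iota}{\longrightarrow}C\longrightarrow B[1]
\end{equation}
and any morphism $h\colon Z\to C$. Since $\Ext^1(P,B)=0$, for each $f\in F(Z)$ there is $\varphi\in\End(P)$ with $hf=\iota\varphi$. It is unique up to a morphism factoring through $B$, so it is unique modulo the radical of $\End(P)$. Let $F^B(Z)$ be the set of those $f$ for which $\varphi$ lies in the radical for all choices of $g$ and $h$. This is a subspace of $F(Z)$, and $F^B$ is a subfunctor.

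\begin{lemma}\label{l32}
Let $e\in S$ and $A,B\in\mathcal Z$.
\begin{enumerate}
\item[(i)] If $B$ is a neighbour of $e$, then $\langle B\rangle\subseteq F_e\subseteq F^B$.
\item[(ii)] $F_e$ is the intersection of the $F^B$ over the variables $B$ dividing $M_e^-$.
\item[(iii)] If $a(A)+a(B)<1$, then $\langle A\rangle\subseteq F^B$.
\item[(iv)] The subspaces $F_e(Z)\subseteq F(Z)$ have finite codimensions, and these codimensions determine $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e=\{P,Q\}$. If $B$ is a neighbour of $e$, then $\Ext^1(Q,B)=0$, so every morphism $P\to B$ factors through $P\to M_e^+$. It follows that $F_e$ consists exactly of the morphisms which factor through $P\to M_e^+$. In other words,
\begin{equation}\label{ker}
F_e(Z)=\{f\in F(Z)\ :\ f[1]\circ\varepsilon=0\ \text{in}\ \Ext^1(Q,Z)\}.
\end{equation}

(i) The first inclusion has just been proved. For the second, let $A$ divide $M_e^+$. Then $\Ext^1(A,B)=0$, so every $h\colon A\to C$ has the form $\iota s$. For $f\in F(A)$ we can take $\varphi=sf$, which lies in the radical. Hence $\langle A\rangle\subseteq F^B$.

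(ii) One inclusion follows from (i). Let $f\in F(Z)$ lie outside $F_e(Z)$. By (\ref{ker}) and the duality (C2), there is $h\in\Ext^1(Z,Q)$ with $hf\neq0$. As $\Ext^1(P,Q)$ is one dimensional, we may assume that $hf=\eta$. Complete $f$ to a triangle
$$
Z[-1]\longrightarrow Y\stackrel{y}{\longrightarrow}P\stackrel{f}{\longrightarrow}Z.
$$
Here $y\neq0$, because $P$ is not a summand of $Z$. Since $\eta y=0$, the morphism $y$ factors through $M_e^-=\bigoplus B_j$. Thus $y=\sum g_js_j$ with $s_j\colon Y\to B_j$ and $g_j\colon B_j\to P$.

Since $\Hom(Z[-1],P)=0$, we can write $g_js_j=\varphi_jy$ with $\varphi_j\in\End(P)$. Then $(1-\sum\varphi_j)y=0$. The ring $\End(P)$ is local, so some $\varphi_j$ is invertible, and $y$ factors through $g=\varphi_j^{-1}g_j$. In the triangle (\ref{cone}) of this $g$ we have $\iota y=0$, so $\iota=h'f$ for some $h'$. This shows that $f\notin F^{B_j}(Z)$.

(iii) Suppose that some $f\in F(A)$ lies outside $F^B(A)$. Then in some triangle (\ref{cone}) the morphism $\iota=hf\varphi^{-1}$ factors through $A$. The map $\Ext^1(R,\iota)$ has kernel of dimension at most $\dim\Ext^1(R,B)$ and image of dimension at most $\dim\Ext^1(R,A)$. So $1\leq a(A)+a(B)$.

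(iv) Finiteness follows from (\ref{ker}). Let $e'=\{P,Q'\}$ give the same codimensions as $e$, and let $\varepsilon'$ be its connecting morphism. Then $F_e(A)=F(A)$ for all $A$ dividing $M_{e'}^+$. By (\ref{ker}), the composition of $\varepsilon$ with $P[1]\to M_{e'}^+[1]$ vanishes, so $\varepsilon=\varepsilon'v$ for some $v\colon Q\to Q'$. In the same way $\varepsilon'=\varepsilon v'$. As $\varepsilon(1-v'v)=0$ and $\varepsilon\neq0$, the morphism $v'v$ is invertible. Hence $Q=Q'$.
\end{proof}

We now divide $F$ by $\bigcap_{e\in S}F_e$ and keep the notation for the images of all our subfunctors. This intersection lies in every $F^B$, so lemma \ref{l32} remains true, and $F$ becomes finite dimensional. If $H$ is a neighbour of all members of $S$, then now $F(H)=0$.

For a real number $\tau$ put
$$
G_\tau=\sum_{a(Z)\leq\tau}\langle Z\rangle.
$$
This is an increasing filtration with finitely many steps. It equals $0$ for $\tau<0$ and $F$ for large $\tau$. For a subset $T\subseteq S$ with at least two elements define
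\begin{align*}
u(T)&=\min\{\tau\ :\ F_e+G_\tau\ \text{is the same for all}\ e\in T\},\\
l(T)&=\min\{\tau\ :\ F_e\cap G_\tau\ \text{is not the same for all}\ e\in T\}.
\end{align*}
Both conditions persist when $\tau$ grows. The sum $F_e+G_\tau$ and the intersection $F_e\cap G_\tau$ together determine the dimensions of the spaces $F_e(Z)$, and therefore determine $e$. Hence $l(T)\leq u(T)$. More generally, if $T'\subseteq T$ has at least two elements, then
\begin{equation}\label{lu}
0\leq l(T)\leq l(T')\leq u(T')\leq u(T).
\end{equation}

\section{Proof of theorem \ref{second}.}

Suppose that $n\geq5$ and that the tensors of a nonempty finite set $E$ of exchange pairs satisfy a linear relation with coefficients $c_e\neq0$. Then for all linear functionals $\phi_1,\dots,\phi_n$ on $V$
\begin{equation}\label{rel}
\sum_{e\in E}c_e\,\phi_1(x_e)\cdots\phi_{n-2}(x_e)\big(\phi_{n-1}(x_e)\phi_n(z_e)-\phi_n(x_e)\phi_{n-1}(z_e)\big)=0.
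\end{equation}
By lemma \ref{l31}, choose a degree which separates all the variables occurring in the exchange relations of $E$. Write $e=\{P_e,Q_e\}$ with $a(P_e)>a(Q_e)$, and let $M_e^+$ be the monomial of the arrows leaving $P_e$. Then
\begin{equation}\label{bound}
a(M_e^+)<2a(P_e),\qquad a(M_e^-)<2a(P_e).
\end{equation}

We say that a nonempty set $T$ of exchange pairs {\it has order $r$} if fewer than $r$ conditions of the form $\phi(x_e)\neq0$, with $\phi$ an affine function on $V$, never single out exactly one element of $T$. A set of order $r$ also has every smaller order, and a set of order $1$ has at least two elements. A nonempty subset cut out by $j$ conditions has order $r-j$. Having a given variable $A$ as a neighbour is one such condition, with $\phi=\psi_A$.

\begin{lemma}\label{l41}
There are a variable $P$ and a set $\mathcal H$ of $k\leq2$ variables of degree greater than $a(P)$ such that
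$$
S=\{e\in E\ :\ P_e=P\ \text{and all elements of $\mathcal H$ are neighbours of $e$}\}
$$
has order $n-k$.
\end{lemma}
\begin{proof}
Let $L(e)$ consist of $P_e$ and of the neighbours of $e$ of degree greater than $a(P_e)$. Of two different sets of variables, call greater the one which contains the element of greatest degree in their symmetric difference. Choose $e_*\in E$ with $L(e_*)$ greatest, and put $P=P_{e_*}$ and $\mathcal H=L(e_*)\setminus\{P\}$. By (\ref{bound}), each monomial of $e_*$ contains at most one element of $\mathcal H$, so $k\leq2$.

Suppose that all elements of $\mathcal H$ are neighbours of $e\in E$, and that $P$ occurs somewhere in the exchange relation of $e$. We claim that $P_e=P$. If $a(P_e)<a(P)$, then $P$ is a neighbour of $e$, and $L(e)$ strictly contains $L(e_*)$. If $a(P_e)>a(P)$, then $P_e\notin L(e_*)$, since $P_e$ is not a neighbour of $e$. Moreover, every element of $L(e_*)$ of degree greater than $a(P_e)$ lies in $L(e)$. In both cases $L(e)$ is greater than $L(e_*)$, which proves the claim.

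In (\ref{rel}) take the $\psi_H$ with $H\in\mathcal H$ as the first $k$ functionals, and put $\phi_n=\psi_P$. By the claim, only members of $S$ contribute. For them $\psi_P(x_e)=0$ and $\psi_P(z_e)=1$, so
$$
\sum_{e\in S}c_e'\,\phi_{k+1}(x_e)\cdots\phi_{n-1}(x_e)=0,\qquad c_e'=c_e\prod_{H\in\mathcal H}\psi_H(x_e)\neq0.
$$
By (C4), there is a linear functional sending $[A]$ to $\{A,P\}/AP$ whenever $A$ lies in a seed with $P$, and it equals $1$ on every $x_e$ with $e\in S$. So the last identity also holds for affine functions $\phi_i$. Its left side cannot have exactly one nonzero term.
\end{proof}

We apply the constructions of section 3 to this set $S$, with $a(P)=1$. Let $a^\pm(e)$ be the degree of $M_e^\pm$ with the factors from $\mathcal H$ removed. The next two lemmas show that a set of large order has a member with large $a^+$ and a member with large $a^-$.

\begin{lemma}\label{l42}
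Let $T\subseteq S$ have order $r\geq1$. There are numbers $t_1\geq\dots\geq t_r\geq0$ and subsets $T=T_0\supseteq\dots\supseteq T_{r-1}$ with the following properties.
\begin{enumerate}
\item[(i)] Some $e_0\in T$ has $a^+(e_0)\geq t_1+\dots+t_r$.
\item[(ii)] $T_j$ has order $r-j$, and $u(T_j)\leq t_{j+1}$, $l(T_j)\leq t_r$.
\item[(iii)] If $r\geq3$ and $t_1>t_3$, then $a^+(e)\geq t_1+t_2$ for every $e\in T_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a finite dimensional functor $N$ on $\mathcal Z$, let $\tp N$ be the set of those $Z$ for which $N(Z)$ is not spanned by the images of non-invertible morphisms. By Nakayama's lemma, $N$ is generated by its values on $\tp N$. Every set of objects with this property contains $\tp N$. The top of a quotient of $N$ lies in $\tp N$.

Choose $e_0\in T$ for which the numbers $\dim(F_{e_0}+G_\tau)$, read in the order of decreasing $\tau$, are lexicographically greatest. Put $N_\tau=(F_{e_0}+G_\tau)/G_\tau$. For $A\in\tp F_{e_0}$ let $t(A)$ be the least $\tau$ with $A\notin\tp N_\tau$. Then $0\leq t(A)\leq a(A)$, because $N_\tau(A)=0$ for $\tau=a(A)$.

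List $\tp F_{e_0}$ as $A_1,\dots,A_s$ so that the numbers $t_i=t(A_i)$ do not increase, and put $t_{s+1}=-1$. The $A_i$ divide $M_{e_0}^+$ and do not lie in $\mathcal H$. Let $T_j$ be the set of $e\in T$ which have $A_1,\dots,A_j$ as neighbours. It contains $e_0$.

Let $e\in T_j$ and $\tau\geq t_{j+1}$. Then $\tp N_\tau\subseteq\{A_1,\dots,A_j\}$, so $F_{e_0}\subseteq F_e+G_\tau$ by lemma \ref{l32}(i). By the choice of $e_0$,
\begin{equation}\label{same}
F_e+G_\tau=F_{e_0}+G_\tau\qquad\text{for}\ e\in T_j,\ \tau\geq t_{j+1}.
\end{equation}
For $j=s$ this gives $T_s=\{e_0\}$. So $s\geq r$, and (i) follows. For $j<r$ it gives $u(T_j)\leq t_{j+1}$. By (\ref{lu}) we also have $l(T_j)\leq u(T_{r-1})\leq t_r$. This proves (ii).

Finally, let $t_1>t_3$ and $e\in T_2$. By (\ref{same}), $N_{t_3}$ is a quotient of $F_e$. Its top contains $A_1$, so $A_1$ divides $M_e^+$. For $\tau<t_2$ we have $A_2\in\tp N_\tau$, so $\langle A_2\rangle$ is not contained in $\langle A_1\rangle+G_\tau$. But $\langle A_2\rangle\subseteq F_e$. Hence some $A$ dividing $M_e^+$ has $\langle A\rangle\not\subseteq\langle A_1\rangle+G_\tau$. For this variable $A\neq A_1$, $A\notin\mathcal H$ and $a(A)>\tau$. Letting $\tau$ tend to $t_2$, we get (iii).
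\end{proof}

\begin{lemma}\label{l43}
Let $T\subseteq S$ have order $r\geq1$. There are numbers $b_1\geq\dots\geq b_r\geq0$ and subsets $T=T^0\supseteq\dots\supseteq T^{r-1}$ with the following properties.
\begin{enumerate}
\item[(i)] Some $e_1\in T$ has $a^-(e_1)\geq b_1+\dots+b_r$.
\item[(ii)] $T^j$ has order $r-j$, and $l(T^j)\geq1-b_{j+1}$, $u(T^j)\geq1-b_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $e_1\in T$ for which the numbers $\dim(F_{e_1}\cap G_\tau)$, read in the order of increasing $\tau$, are lexicographically least. Let $B_1,\dots,B_s$ be the distinct variables outside $\mathcal H$ which divide $M_{e_1}^-$, listed in the order of decreasing degrees $b_i=a(B_i)$. Put $b_{s+1}=-\infty$. Let $T^j$ be the set of $e\in T$ which have $B_1,\dots,B_j$ as neighbours.

Let $e\in T^j$ and $\tau<1-b_{j+1}$. We claim that $F_e\cap G_\tau\subseteq F^B$ for every variable $B$ dividing $M_{e_1}^-$. If $B$ lies in $\mathcal H$ or among $B_1,\dots,B_j$, then $F_e\subseteq F^B$ by lemma \ref{l32}(i). Otherwise $a(B)+\tau<1$, and $G_\tau\subseteq F^B$ by lemma \ref{l32}(iii). This proves the claim.

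By lemma \ref{l32}(ii) we obtain $F_e\cap G_\tau\subseteq F_{e_1}\cap G_\tau$, and by the choice of $e_1$ these inclusions are equalities. For $j=s$ this gives $T^s=\{e_1\}$. So $s\geq r$, and (i) follows. For $j<r$ it gives $l(T^j)\geq1-b_{j+1}$. By (\ref{lu}) we also have $u(T^j)\geq l(T^{r-1})\geq1-b_r$.
\end{proof}

Now we play the two lemmas against each other. Let $T$ have order $r$, and let $0\leq j<r$. By lemma \ref{l43}, the set $T_j$ has a member with $a^-(e)\geq(1-l(T_j))+(r-j-1)(1-u(T_j))$. Therefore
\begin{equation}\label{down}
a^-(e)\geq(1-t_r)+(r-j-1)(1-t_{j+1})\qquad\text{for some}\ e\in T_j.
\end{equation}
By lemma \ref{l42}, the set $T^j$ has a member with $a^+(e)\geq u(T^j)+(r-j-1)\,l(T^j)$. Therefore
\begin{equation}\label{up}
a^+(e)\geq(1-b_r)+(r-j-1)(1-b_{j+1})\qquad\text{for some}\ e\in T^j.
\end{equation}

\begin{lemma}\label{l44}
The set $S$ does not have order $5-k$.
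\end{lemma}
\begin{proof}
Suppose that it does, and take $T=S$. By (\ref{bound}) we always have $a^\pm(e)<2$. If an element of $\mathcal H$ divides $M_e^+$, then $a^+(e)<1$, and likewise for $M_e^-$.

{\it The case $k=2$.} Each monomial of each member of $S$ contains one element of $\mathcal H$, so $a^\pm(e)<1$. Take $r=2$. Then $t_1+t_2<1$, while (\ref{down}) with $j=0$ gives $2-t_1-t_2<1$. This is impossible.

{\it The case $k=1$.} Let $\mathcal H=\{H\}$ and take $r=4$. From (\ref{down}) with $j=1$ we get $2t_2+t_4>1$. Hence $t_2>\frac13$ and $a^+(e_0)>1$, so $H$ divides $M_{e_0}^-$.

By (\ref{bound}), $\psi_H(x_e)=\pm1$ for all $e\in S$. The set $S^-$ of those $e\in S$ for which $H$ divides $M_e^-$ is thus nonempty and is cut out by the single condition $\psi_H(x_e)-1\neq0$. So it has order $3$. All its members have $a^-(e)<1$, and lemma \ref{l43} gives $3(1-u(S^-))<1$. It follows that
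$$
t_1\geq u(S)\geq u(S^-)>\tfrac23.
$$
Since $t_1+t_2+t_3+t_4<2$, we have $t_1>t_3$. By lemma \ref{l42}(iii), every $e\in T_2$ has $a^+(e)\geq t_1+t_2>1$, and therefore lies in $S^-$. Now (\ref{down}) with $j=2$ gives $t_3+t_4>1$. Then $t_1+t_2+t_3+t_4>2$, a contradiction.

{\it The case $k=0$.} Take $r=5$. From (\ref{down}) with $j=1$ and $j=2$ we get $3t_2>2-t_5$ and $2t_3>1-t_5$. Therefore
$$
2>t_1+t_2+t_3+t_4+t_5>t_1+\frac{2-t_5}3+\frac{1-t_5}2+2t_5\geq t_1+t_5+\frac76,
$$
so $t_1+t_5<\frac56$. The same computation with (\ref{up}) gives $b_1+b_5<\frac56$. On the other hand, lemmas \ref{l42} and \ref{l43} give
$$
t_1+t_5\geq u(S)+l(S),\qquad b_1+b_5\geq2-u(S)-l(S).
$$
Adding these inequalities, we obtain $2<\frac53$, which is false.
\end{proof}

By lemma \ref{l41} the set $S$ has order $n-k\geq5-k$. This contradicts lemma \ref{l44}, so the relation (\ref{rel}) cannot exist. Theorem \ref{second} is proved, and with it theorem \ref{first} and corollary \ref{third}.

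\end{document}
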